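\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}
\title{Universal law of periodic phase synchronization\\
in the phase dynamics of coupled chaotic oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Periodic phase synchronization is the regime, shortly before phase
synchronization, in which the relative spread $P$ of the intervals $\tau$
between phase slips is smallest. It was argued from simulations to be generic
and to cause a dip in a Lyapunov exponent $\lambda$. We examine both claims in
the phase equation proposed to explain it. We prove that the minimum exists for
every weak, sufficiently mixing drive with nonzero phase diffusion. For slight
mismatch, and also for weak white noise, it has a universal shape, with
$|\lambda|\langle\tau\rangle=(4\pi^2/15)P^2$ and a serial correlation $-3/10$ at
its bottom. No dip accompanies it, and it arises from dating the slips by
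velocity peaks. When they are dated by level crossings, the noisy Adler equation
has strictly increasing $P$ and $|\lambda|$ at every noise intensity. For any
coupling function and white noise, we also bound the irregularity of the slips
by $|\lambda|$, with an optimal constant.
\end{abstract}

\maketitle

Weakly interacting chaotic oscillators can lock their phases while their
amplitudes stay irregular. This phase synchronization (PS) \cite{RPK} has been
found in lasers, circuits and physiological rhythms \cite{Book}. Below its
threshold, the phase difference alternates between temporal phase locking (TPL)
states and slips of $2\pi$. The statistics of these states are a natural probe of
couplings too weak to produce PS.

Kye, Lee, Rim, Kim and Park \cite{Kye} found in coupled R\"ossler oscillators
that the TPL states recur most regularly at a coupling just below the threshold.
They named this regime \emph{periodic phase synchronization} (PPS), and it was
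also reported in a laser experiment \cite{Bocca}. They argued that PPS is
generic, that a noisy nonuniform oscillator explains it, and that it causes a dip
in one of the vanishing Lyapunov exponents. The arguments were numerical and
qualitative.

Later work described the mean locking length as type-I intermittency with
effectively white noise \cite{Kim}, and showed that the exponent turns negative
before PS \cite{Politi,Hramov}. For oscillators under weak noise there are
perturbative formulas for the exponent \cite{Goldobin} and for the interval
statistics \cite{Schwalger}, and a known trade-off between coherence and
stability \cite{Goldobin08}. To our knowledge, the existence of PPS has not been
proved, and no law has been given for its position, its depth or its relation to
the exponent.

In this Letter we prove such a law for the phase equation of Ref.~\cite{Kye},
first with a chaotic drive and then with white noise. In this model PPS is
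generic, but it does not cause a dip. We also obtain two results that hold at all
noise intensities and identify what the exponent does control.

We consider the phase difference $\phi$ governed by
\begin{equation}
\dot\phi=F(\phi)+\eta(t),\qquad F=\Delta-\epsilon g(\phi),
\label{model}
\end{equation}
where $\Delta>0$ is the mismatch and $\epsilon$ is the coupling. The function $g$
is smooth and $2\pi$-periodic. It has exactly two critical points, both
nondegenerate: the bottleneck $g(\phi_s)=1$ and the fastest point
$g(\phi_f)=-m<0$. Without noise, PS sets in at $\epsilon=\Delta$, and below it
the slips have period $T=\int d\phi/F$. Integrals over $\phi$ run over one period.

Following Ref.~\cite{Kye}, we date each slip by the highest peak, during that
slip, of the running average
\begin{equation}
V(t)=[\phi(t+w/2)-\phi(t-w/2)]/w .
\end{equation}
The window $w$ is fixed, with $(1+m)w\Delta<4$. The locking lengths $\tau_n$ are
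the intervals between these peaks. We study
\begin{equation}
P=\frac{\sqrt{\mathrm{var}\,\tau}}{\langle\tau\rangle},\quad
r=\frac{\mathrm{cov}(\tau_n,\tau_{n+1})}{\mathrm{var}\,\tau},\quad
\lambda=\langle F'(\phi)\rangle ,
\end{equation}
where $\lambda$ is the conditional Lyapunov exponent of $\phi$. Averages are
taken over time (or slips) and over the noise, with $\phi(0)$ fixed. If a time
average fails to converge, our statements hold for each of its limit points.
We treat two kinds of noise.

(A) \emph{Chaotic drive.} Here $\eta=\sigma\xi(t)$, where $\xi$ is a stationary,
weakly mixing signal of zero mean with $\xi$ and $\dot\xi$ bounded. It loses
memory in the mixingale sense \cite{McLeish}: for some increasing family of
$\sigma$-fields $\mathcal F_t$ (a coarse-grained past), some $c_0,\gamma>0$ and
all $s\ge0$,
\begin{equation}
\begin{split}
E\big|E[\xi(t+s)|\mathcal F_t]\big|&\le c_0e^{-\gamma s},\\
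E\big|\xi(t-s)-E[\xi(t-s)|\mathcal F_t]\big|&\le c_0e^{-\gamma s}.
\end{split}
\label{mix}
\end{equation}
Its correlation function $C(s)$ is then $O(e^{-\gamma|s|/2})$. We write
$S(\omega)=\int C(s)e^{i\omega s}ds$ and assume a nonzero phase diffusion
constant $D=\sigma^2S(0)/2$. For a deterministic example, let the symbols of a
four-strip baker's map select consecutive pulses of height $\pm1$ and length $1$
or $\sqrt2$, and take a moving average. A slip is one cycle from $\phi_s$ to
$\phi_s+2\pi$.

(B) \emph{White noise.} Here $\eta=\sqrt{2D}\,\dot W$ with a Wiener process $W$,
and $g=\sin\phi$, which is the noisy Adler equation. Let $t_n$ be the first
passage time through $(2n+1)\pi$. The $n$th peak is sought among the windows
contained in $[t_n,t_n+\pi/\Delta]$. We minimize $P$ over
$\epsilon_0\le\epsilon\le\Delta$, with any fixed $\epsilon_0\in(0,\Delta)$.

Our main result has two parts. First, \emph{in case (A) the limit
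$p(\epsilon)=\lim_{\sigma\to0}P/\sigma$ exists uniformly on closed subintervals
of $(0,\Delta)$, is continuous, and diverges at both ends.} Thus PPS occurs for
every such drive and every $\Delta$.

Second, let $\Delta\to0$ after $\sigma\to0$ in case (A), or let $D\to0$ at fixed
$\Delta$ in case (B). Mark the values at the minimum of $P$ by an asterisk, and
put $y=T/T_*$. \emph{Then, at fixed $y$,}
\begin{equation}
\frac{P^2}{P_*^2}\to\frac{3y^{-2}+2y^3}{5},\quad
r\to\frac{-3}{6+4y^5},\quad
\frac{\lambda}{\lambda_*}\to y^2,
\label{law}
\end{equation}
\emph{and at the minimum itself}
\begin{equation}
\frac{|\lambda_*|\langle\tau\rangle_*}{P_*^2}\to\frac{4\pi^2}{15},
\qquad r_*\to-\frac3{10}.
\label{const}
\end{equation}
These limits depend neither on the drive, nor on $g$, nor on $w$. The position
and depth of the minimum scale as
\begin{equation}
\begin{array}{lll}
\mbox{(A)}&\ \Delta-\epsilon_*\propto\Delta^{11/5},&\
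P_*\propto\sigma\Delta^{-7/5},\\[2pt]
\mbox{(B)}&\ \Delta-\epsilon_*\propto D^{2/15},&\ P_*\propto D^{2/5}.
\end{array}
\label{scal}
\end{equation}
By Eq.~(\ref{law}), the exponent passes through the PPS regime without a dip.

To derive the law we shall establish that $\langle\tau\rangle\simeq T$ and
\begin{align}
\mathrm{var}\,\tau&\simeq2J+2D\int F^{-3}d\phi,\label{var}\\
\mathrm{cov}(\tau_n,\tau_{n+1})&=-J+o(\mathrm{var}\,\tau),\label{cov}\\
\lambda&\simeq-\frac DT\int F'^2F^{-3}d\phi .\label{lam}
\end{align}
Here $\simeq$ means that the ratio tends to one uniformly in $\epsilon$, and $J$
is the variance of the error made in dating a slip. The split into a clock term
and a dating term is familiar from the Wing--Kristofferson model of timing
\cite{Wing}. In case (B) we prove these estimates for $T\le KT_*$, with any fixed
$K$, and exclude a minimum at larger $T$ separately.

We shall also find that $J$ tends to a value $J_c$ as $\epsilon/\Delta\to1$ and is
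everywhere at least a fixed multiple of it. In case (A)
$J_c\propto\sigma^2\Delta^{-6}$, and in case (B) $J_c\propto D^{2/3}$.

As $\epsilon/\Delta\to1$ the integrals are dominated by the bottleneck, where
$F\simeq\Delta-\epsilon+b(\phi-\phi_s)^2$ with $b=\Delta|g''(\phi_s)|/2$. Hence
$T\simeq\pi/\sqrt{b(\Delta-\epsilon)}$ and
\begin{equation}
\int\frac{d\phi}{F^3}\simeq\frac{3b^2T^5}{8\pi^4},\qquad
\int\frac{F'^2d\phi}{F^3}\simeq\frac{b^2T^3}{2\pi^2}.
\label{neck}
\end{equation}
Equations (\ref{var}) and (\ref{lam}) become
\begin{equation}
P^2\simeq\frac{2J_c}{T^2}+\frac{3Db^2T^3}{4\pi^4},\qquad
\lambda\simeq-\frac{Db^2T^2}{2\pi^2}.
\label{two}
\end{equation}
The sum is smallest when its terms are in the ratio $3:2$, that is, at
\begin{equation}
T_*^5\simeq\frac{16\pi^4J_c}{9Db^2},\qquad
P_*^2\simeq\frac{10J_c}{3T_*^2}.
\label{Tstar}
\end{equation}
This gives $T_*\propto\Delta^{-8/5}$ in case (A) and $T_*\propto D^{-1/15}$ in
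case (B), so $\Delta T_*\to\infty$ in both. Couplings with $\epsilon/\Delta$
bounded away from one have $T=O(1/\Delta)\ll T_*$, and there the term $2J/T^2$
alone far exceeds $P_*^2$. The minimum is therefore global, and
Eqs.~(\ref{law})--(\ref{scal}) follow from Eqs.~(\ref{cov}), (\ref{two}) and
(\ref{Tstar}).

We now prove the estimates for the chaotic drive. In the variable
$\theta=\int^\phi d\phi'/F$, Eq.~(\ref{model}) reads
\begin{equation}
\dot\theta=1+\sigma\xi(t)z(\theta),\qquad z=1/F .
\label{theta}
\end{equation}
The noiseless velocity $v(\theta)=1/z$ rises and falls once per period, and
$w<T$. So the noiseless $V$ has one maximum per period, whose window contains
$\phi_f$. We put this maximum at $\theta=0$ and set
$\kappa_\pm=\mp v'(\pm w/2)>0$ and $\kappa=\kappa_++\kappa_-$.

Measure time from a passage through $\theta=0$. Over a few periods,
$\theta=t+\sigma Y(t)+O(\sigma^2)$ with $Y(t)=\int_0^t\xi(s)z(s)ds$. Linearizing
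$\dot V=0$ places the $n$th peak at
\[
nT+\frac\sigma\kappa\Big[\delta_n-\sum_\pm\kappa_\pm Y(nT\pm\tfrac w2)\Big]
+O(\sigma^2),
\]
where $\delta_n=\xi(nT+w/2)-\xi(nT-w/2)$. Thus, uniformly over realizations,
\begin{equation}
\tau_n-T=\sigma\Big[\frac{\delta_{n+1}-\delta_n}{\kappa}-B_n\Big]+O(\sigma^2).
\label{lin}
\end{equation}
Here $B_n=\int k(t-nT)\xi(t)dt$, with
\[
k(t)=z(t)\sum_\pm\frac{\kappa_\pm}{\kappa}\,
\mathbf 1_{[\pm w/2,\,T\pm w/2]}(t).
\]

The slips sample the drive at times that depend on the drive, so we must check
that they do so without bias. The paths of $\xi$ lie in a compact set under
locally uniform convergence. Consider the time-averaged joint law of $\theta$
modulo $T$ and of the path seen from the current time. Take any of its limit
points as $\sigma\to0$ and $\epsilon$ converges in $(0,\Delta)$. It is invariant
under the time shift combined with $\dot\theta=1$. For each integer $j\ne0$, the
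conditional mean of $e^{2\pi ij\theta/T}$ given the path then solves the
eigenfunction equation of the shift with a nonzero frequency, and weak mixing
forces it to vanish. So $\theta$ is uniform and independent of the path. This is
the standard disjointness argument \cite{Furst}.

The latest passage through $\theta=0$ occurred a time $\theta+O(\sigma)$ earlier,
and every cycle lasts $T+O(\sigma)$. Averages over slips therefore converge to
ordinary stationary averages. It follows that $pT$ is the root mean square of
the bracket in Eq.~(\ref{lin}), which is continuous in $\epsilon$.

Let $z_m=1/(\Delta-\epsilon)$ be the maximum of $z$. In the next estimates the
constants depend only on $\xi$, $g$ and $w$. The kernel $k$ has supremum and
total variation $O(z_m)$, so $\int[k(t+s)-k(t)]^2dt=O(|s|z_m^2)$. Therefore
\begin{align}
\langle B_n^2\rangle&=\int ds\,C(s)\int dt\,
\big\{k(t)^2-\tfrac12[k(t+s)-k(t)]^2\big\}\nonumber\\
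&=S(0)\int F^{-3}d\phi+O(z_m^2).
\label{B}
\end{align}
The decay of $C$ also gives $\langle B_0B_1\rangle=O(z_m^2)$,
$\langle\delta_jB_n\rangle=O(z_m)$, and
$\langle\delta_j\delta_n\rangle=O(e^{-\gamma T/2})$ for $j\ne n$. The ratio of
$\int F^{-3}d\phi$ to $Tz_m^2$ depends only on $\epsilon/\Delta$ and, by
Eq.~(\ref{neck}), is bounded away from zero. Since
$2z_m/\kappa\le T^{-1/2}(\kappa^{-2}+Tz_m^2)$, Eqs.~(\ref{var}) and (\ref{cov})
hold with relative errors $O(T^{-1/2})=O(\Delta^{1/2})$, and
\begin{equation}
J=2\sigma^2[C(0)-C(w)]/\kappa^2 .
\end{equation}
This is positive because $\xi$ has a continuous, nonzero spectral density.
Integrating $v''=F^2F''+FF'^2$ over the window, in which
$\phi=\phi_f+O(\Delta)$, gives
\[
\kappa=w\,\epsilon\,g''(\phi_f)(\Delta+m\epsilon)^2[1+O(\Delta)] .
\]
Hence $J$ has the properties used above.

The same formulas prove that PPS exists at any fixed $\Delta$. As
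$\epsilon\to\Delta$ we have $T\to\infty$, and $p^2$ grows as $T^3$. As
$\epsilon\to0$, $B_n$ stays bounded and $\kappa=O(\epsilon)$, while
\[
\langle(\delta_1-\delta_0)^2\rangle=\frac8\pi\int
S(\omega)\sin^2\frac{\omega w}2\,\sin^2\frac{\omega T}2\,d\omega
\]
has a positive limit. So $p$ diverges at both ends.

For the exponent we need one consequence of Eq.~(\ref{mix}). If $\Phi$ is bounded
and Lipschitz, then uniformly in $t$ and in small $\sigma$,
\begin{equation}
E[\xi(t+s)\,\Phi(\xi(t),\theta(t))]=O(e^{-\gamma s/2}).
\label{forget}
\end{equation}
To see this, replace $\xi$ on $[0,t]$ by its conditional mean given
$\mathcal F_{t+s/2}$. When $\sigma\sup|\xi|\sup|z'|<\gamma/2$, Gronwall's
inequality and the second line of Eq.~(\ref{mix}) show that $\Phi$ changes by
$O(e^{-\gamma s/2})$ in the mean. The new $\Phi$ is
$\mathcal F_{t+s/2}$-measurable, and the first line applies.

Because $d\ln F/dt=F'-\sigma\xi z'$ and $\ln F$ is bounded, we have
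$\lambda=\sigma\langle\xi z'(\theta)\rangle$. Consider
$\langle\xi(t)z'(\theta(t-s)+s)\rangle$ as a function of $s$. It equals
$\lambda/\sigma$ at $s=0$ and vanishes at infinity by Eq.~(\ref{forget}).
Integrating its derivative gives the exact relation
\[
\lambda=\sigma^2\int_0^\infty
\big\langle\xi(t+s)\xi(t)\,z(\theta(t))z''(\theta(t)+s)\big\rangle ds .
\]
Equation (\ref{forget}) dominates the integrand, and in the limit $\sigma\to0$
the average factorizes as shown above. After an integration by parts,
\begin{equation}
\frac{\lambda}{\sigma^2}\to-\frac1T\int_0^\infty\!ds\,C(s)
\int_0^T\!z'(\theta)z'(\theta+s)\,d\theta ,
\label{ell}
\end{equation}
which is the formula obtained by multiscale expansion in Ref.~\cite{Goldobin}.

Since $F>0$, we have $F'^2\le2F\sup|F''|$, so $z''=F'^2/F-F''=O(\epsilon)$. As in
Eq.~(\ref{B}), the inner integral then equals
$\int F'^2F^{-3}d\phi+O(s^2\epsilon^2T)$. By scaling and Eq.~(\ref{neck}), the
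first term is at least a constant times $\epsilon^2T^3$. This proves
Eq.~(\ref{lam}), with relative error $O(T^{-2})$, and completes case (A).

A dip can occur in this model, but independently of PPS. For $g=\sin\phi$ we have
$z=(\Delta-\epsilon\cos\Omega\theta)/\Omega^2$ with
$\Omega=\sqrt{\Delta^2-\epsilon^2}$, and Eq.~(\ref{ell}) gives
\begin{equation}
\lambda/\sigma^2\to-\epsilon^2S(\Omega)/4\Omega^2 .
\end{equation}
For small $\Delta$ the function $S(\omega)/\omega^2$ decreases on $(0,\Delta)$.
This limit then decreases strictly over the whole route to PS, although PPS is
present.

Conversely, choose any coupling $\epsilon_1\in(0,\Delta)$ whose beat frequency
has $S(\Omega_1)>0$, and add to $\xi$ the filtered signal
\[
2\Gamma\int_0^\infty e^{-\Gamma s}\cos(\Omega_1s)\,\xi(t-s)\,ds .
\]
The new drive is again of type (A). As $\Gamma\to0$, its spectrum is multiplied
by $4$ at $\pm\Omega_1$ and by $1$ elsewhere, so a dip forms at $\epsilon_1$. The
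added signal has variance $O(\Gamma)$, so by Eq.~(\ref{lin}) $p$ changes only by
$O(\Gamma^{1/2})$ on closed subintervals. The dip can thus be placed on either
side of the minimum of $P$.

We turn to white noise, and first date the slips by level crossings. The
intervals $\tilde\tau_n=t_{n+1}-t_n$ are independent and have the same mean as
$\tau_n$. Let $\tilde P$ be their relative spread, and put $\nu=\Delta/D$ and
$x=\epsilon/D$. We claim that \emph{for all $\Delta,D>0$, the quantities
$\tilde P$, $\langle\tau\rangle$ and $|\lambda|$ increase strictly on
$0<\epsilon<\infty$, and $\tilde P^2$ runs from $1/\pi\nu$ to $\coth\pi\nu$.}

The lower bound $1/\pi\nu$ is the thermodynamic uncertainty relation \cite{TUR},
which by itself does not exclude a local minimum. The claim also implies that, at
fixed $\nu$, the value of $\tilde P$ at $\epsilon=\Delta$ separates the
oscillatory from the excitable regime. This was observed numerically in
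Ref.~\cite{Zheng}.

Let $U'=-F/D$ and
\[
q_\pm(\phi)=\int_0^\infty e^{\pm[U(\phi\pm s)-U(\phi)]}ds,\qquad
N=\int q_\pm\,d\phi .
\]
For any smooth periodic $F$ of positive mean, the first passage moments are
\cite{Reimann}
\begin{equation}
\begin{split}
&\langle\tau\rangle=N/D,\qquad\mathrm{var}\,\tilde\tau=2Q/D^2,\\
&Q=\int q_+^2q_-\,d\phi=\int q_+q_-^2\,d\phi .
\end{split}
\label{fpt}
\end{equation}
Moreover $Dq_\pm'=\pm(Fq_\pm-D)$, so $\rho=q_+/N$ is the stationary density.

The key step is to read $\tilde P^2$ as a count of overlaps. Draw an interval
$[\alpha,\beta]$, with $0\le\alpha<2\pi$ and $\beta>\alpha$, from the density
$e^{U(\beta)-U(\alpha)}/N$. Its left end has density $\rho$, and on average it
contains $q_+(\phi)q_-(\phi)/N$ of the points $\phi+2\pi j$. Two intervals meet
when the left end of one lies in the other. Hence $\tilde P^2=2Q/N^2$ is the mean
number of $2\pi$-translates of one such interval that meet a second, independent
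one.

Write $\beta-\alpha=2\pi n+\pi+sd$, with an integer $n\ge0$, a sign $s=\pm1$ and
$0\le d\le\pi$. Let $\pi/2+\mu$ be the midpoint of the arc of length $\pi+sd$
that remains when the $n$ full turns are removed. Since $U=-\nu\phi-x\cos\phi$,
the weight is proportional to
\begin{equation}
e^{-2\pi\nu n}\,e^{-\nu sd}\,e^{a\cos\mu},\qquad a=2x\cos(d/2).
\label{weight}
\end{equation}
Thus $d$ has density proportional to $\cosh(\nu d)I_0(a)$, where $I_0$ is the
modified Bessel function. Given $d$, the variables $s$ and $\mu$ are independent.

Each full turn adds one overlap, and $2\langle n\rangle=\coth\pi\nu-1$. Let
$\chi\in[0,\pi]$ be the distance between $\mu_1$ and $\mu_2$ on the circle, and
let $\Sigma=(s_1d_1+s_2d_2)/2$. The two remaining arcs overlap once for each of
the distances $\chi$ and $2\pi-\chi$ that is less than $\pi+\Sigma$. Their number
of overlaps is therefore
\[
1+\mathrm{sgn}(\Sigma)\,\mathbf 1\{\pi-\chi<|\Sigma|\}.
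\]
Let $\Psi$ be the distribution function of $\pi-\chi$ given $a_1$ and $a_2$,
extended to $[-\pi,\pi]$ as an odd function. Put
$\Psi_\pm=\Psi((d_1\pm d_2)/2)$ and $h_i=\tanh\nu d_i$. Averaging over the signs
yields
\begin{equation}
\begin{split}
\tilde P^2&=\coth\pi\nu-\langle G\rangle,\\
2G&=(h_1+h_2)\Psi_++(h_1-h_2)\Psi_- ,
\end{split}
\label{G}
\end{equation}
where the remaining average is over $d_1$ and $d_2$.

To show that $\langle G\rangle$ decreases with $x$ we use a circular form of
Birnbaum's peakedness argument \cite{Birnbaum}. Call a function on the circle
peaked if it is even and nonincreasing on $[0,\pi]$. A nonnegative peaked
function is a positive superposition of indicators of centered arcs. The common
length of two arcs cannot grow as their centers separate, so convolutions of such
functions are peaked. In particular the density of $\mu_1-\mu_2$ is peaked, and
$\Psi'$ is nondecreasing on $[0,\pi]$. At fixed $a_1$ and $a_2$, therefore,
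\[
\begin{split}
4\frac{\partial G}{\partial d_1}={}&2h_1'(\Psi_++\Psi_-)
+h_1(\Psi_+'+\Psi_-')\\
&+h_2(\Psi_+'-\Psi_-')\ \ge0 ,
\end{split}
\]
because $|d_1-d_2|\le d_1+d_2$. The same holds for $d_2$.

Next, for $0<u<\pi$ we have $1-\Psi(u)=\langle H(\mu_1)\rangle$, where $H$ is the
indicator of $|\mu|\le\pi-u$ convolved with the density of $\mu_2$. The function
$H$ is peaked. For $a_2>0$ it is not constant, since its first Fourier
coefficient is positive. Consequently
\[
\partial\Psi(u)/\partial a_1=-\mathrm{cov}(H(\mu_1),\cos\mu_1)<0 ,
\]
and likewise for $a_2$. As $h_1-h_2$ and $\Psi_-$ have the same sign, $G$
decreases strictly with each $a_i$.

Now $a_i$ increases with $x$ and decreases with $d_i$. So $G$, as a function of
$(x,d_1,d_2)$, decreases strictly with $x$ and is nondecreasing in each $d_i$.
Differentiating its average gives
\[
\frac{d\langle G\rangle}{dx}=\langle\partial_xG\rangle
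+\sum_{i=1}^2\mathrm{cov}\Big(G,\,2\cos\frac{d_i}2\,
\frac{I_0'(a_i)}{I_0(a_i)}\Big).
\]
Because $\ln I_0$ is increasing and convex, the second argument of each
covariance decreases with $d_i$. The covariances are thus nonpositive, and
$\tilde P$ increases strictly. At $x=0$, Eq.~(\ref{fpt}) gives
$\tilde P^2=1/\pi\nu$. As $x\to\infty$ the $d_i$ concentrate at zero, so
$\langle G\rangle\to0$.

Equation (\ref{weight}) also gives
\[
\lambda=-\epsilon\langle\cos\alpha\rangle
=-\epsilon\Big\langle\cos\frac d2\cos\mu\Big\rangle
=-\frac D2\frac{\partial\ln N}{\partial\ln x}.
\]
Here $N$ is proportional to the integral of $\cosh(\nu d)I_0(a)$ over $d$, a
power series in $x^2$ with positive coefficients. So $\ln N$ is strictly
increasing and strictly convex in $\ln x$, which completes the proof of the claim.

We can now finish case (B). Let $T\le KD^{-1/15}$. The differential equation for
$q_\pm$ shows that $Fq_\pm/D$ equals $(1\pm DF'/F^2)^{-1}$ at each of its
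extrema. Since $F'/F^2=O(T^3)$,
\begin{equation}
q_\pm=(D/F)[1+O(DT^3)] .
\label{q}
\end{equation}
Thus $\langle\tau\rangle\simeq T$ and
$\mathrm{var}\,\tilde\tau\simeq2D\int F^{-3}d\phi$. Because $F\rho-D\rho'$ is
constant, $\lambda=-D\int(\ln F)''\rho\,d\phi$. Inserting Eq.~(\ref{q}), and
using $\int|(\ln F)''|F^{-1}d\phi=O(T^3)$ for the error, gives Eq.~(\ref{lam}).

Without noise, the peak comes a time $t_p\in[1/\Delta,\pi/2\Delta]$ after $t_n$,
so its window lies strictly inside the search interval. Write the actual peak
time as $t_n+t_p+u_n$. Then $\tau_n=\tilde\tau_n+u_{n+1}-u_n$. Restart the time
and $W$ at $t_n$, and let $M=\max|W|$ on $[0,\pi/\Delta]$. By Gronwall's
inequality, $\phi-\sqrt{2D}\,W$ differs from the noiseless solution by a function
with derivative $O(\sqrt DM)$. For small $|u|$, therefore,
\[
\begin{split}
w[V(t_p+u)-V(t_p)]={}&-\tfrac12\kappa u^2+2\sqrt D\,\tilde W(u)\\
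&+O(|u|^3+\sqrt DM|u|),
\end{split}
\]
where $\tilde W$ is the two-sided Wiener process formed from the increments at
the two ends of the window.

Put $L=(16D/\kappa^2)^{1/3}$. Throughout the search interval the noiseless part
is at most $-cu^2$, with $c>0$ uniform on $[\epsilon_0,\Delta]$. The Gaussian tail
of the maximum of $W$ then bounds the probability of $2^jL\le|u_n|<2^{j+1}L$ by
$c_1e^{-c_24^j}$. On the scale $L$ the error term vanishes. By the argmax theorem
\cite{KimPollard}, $u_n/L$ converges in law, and by the tail bound with all
moments, to Chernoff's variable $Z$, the point where $\tilde W(u)-u^2$ is largest
\cite{Chernoff}. Hence
\begin{equation}
J=\mathrm{var}\,u_n\simeq(16D/\kappa^2)^{2/3}\,\mathrm{var}\,Z ,
\end{equation}
with $\kappa$ positive and continuous on $[\epsilon_0,\Delta]$.

The event $\tilde\tau_n<\pi/\Delta$ has probability exponentially small in $1/D$.
Up to errors of this kind, the strong Markov property makes the pairs
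$(\tilde\tau_n,u_n)$ uncorrelated for different $n$. The conditional mean of
$\tilde\tau_n$, given the noise up to time $t$, is a martingale with variance rate
at most $2q_-^2/D=O(DT^4)$. Since $u_n$ is determined by the time $\pi/\Delta$,
\[
\mathrm{cov}(u_n,\tilde\tau_n)=O(D^{1/3}D^{1/2}T^2)=O(D^{7/10})=o(J).
\]
This proves Eqs.~(\ref{var}) and (\ref{cov}).

For $T>KD^{-1/15}$ we use $P\ge\tilde P-2\sqrt J/\langle\tau\rangle$. Both
$\tilde P$ and $\langle\tau\rangle$ increase with $\epsilon$, so
$P\ge(c_3K^{3/2}-c_4/K)D^{2/5}$ there. For large $K$ this exceeds $P_*$, and case
(B) is complete.

The exponent does constrain the slips, and for a general coupling function.
\emph{For white noise of any intensity and any smooth periodic $F$ of positive
mean,}
\begin{equation}
D_{\rm eff}\equiv\frac{2\pi^2\tilde P^2}{\langle\tau\rangle}\le D+4|\lambda| ,
\label{bound}
\end{equation}
\emph{and the constant $4$ is optimal.} Here $D_{\rm eff}$ is the diffusion
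constant of $\phi$, which can greatly exceed $D$ near the threshold
\cite{Reimann}. An upper bound on it in terms of the spectral gap is given in
Ref.~\cite{iTUR}. Equation (\ref{bound}) says that any excess irregularity of the
slips forces a proportionally negative exponent.

Indeed, the constancy of $F\rho-D\rho'$ gives the standard expression
$\lambda=-D\int\rho'^2\rho^{-1}d\phi$. The Cauchy--Schwarz inequality and the two
forms of $Q$ give $Q^2\le Q\int q_+^3d\phi$. In the variable
$\vartheta=\int^\phi\rho\,d\phi'$, which has period one, these read
\[
|\lambda|=D\int\rho_\vartheta^2\,d\vartheta,\qquad
D_{\rm eff}\le4\pi^2D\int\rho^2d\vartheta .
\]
We now use the Exner--Harrell--Loss inequality \cite{EHL},
\[
\pi^2\int\rho^2d\vartheta\le\int\rho_\vartheta^2\,d\vartheta
+\pi^2\Big(\int\rho^{-2}d\vartheta\Big)^{-1}.
\]
It is Wirtinger's inequality for the antiperiodic function $\rho e^{i\psi}$,
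where $\psi_\vartheta\propto\rho^{-2}$ and $\psi$ gains $\pi$ per period. Since
$\int\rho^{-2}d\vartheta\ge(\int\rho^{-1}d\vartheta)^2=4\pi^2$, Eq.~(\ref{bound})
follows.

For optimality, define $F$ by $1/F=A(\sin^2\pi\vartheta+\zeta^2)^{1/2}$ and
$d\phi=F\,d\vartheta$, with $A$ chosen so that $\phi$ has period $2\pi$. Then
$A\to\infty$ as $\zeta\to0$. The derivations of Eqs.~(\ref{q}) and (\ref{lam})
apply to any fixed positive $F$. Letting $D\to0$ and then $\zeta\to0$, we obtain
$D_{\rm eff}\simeq2\pi^2A^2D$ and $|\lambda|\simeq\pi^2A^2D/2$. Hence
$(D_{\rm eff}-D)/|\lambda|\to4$.

In conclusion, we have proved that PPS is generic in the weakly driven phase
equation, and that in the stated limits it obeys the parameter-free law of
Eqs.~(\ref{law}) and (\ref{const}). The minimum comes from a competition between
the error in locating a velocity peak and the noise collected in the bottleneck.
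It produces no dip in the exponent. In the noisy Adler equation it disappears, at
every noise intensity, when the slips are dated by level crossings.

These results treat the effective noise as an external signal. They are not
theorems about the R\"ossler equations, where the coupling also acts on the
chaotic amplitudes, and they leave open the origin of the dip seen there. They do
give two tests that need only a record of the phases. A serial correlation near
$-3/10$ at the minimum, and the loss of the minimum when peaks are replaced by
crossings, would point to the mechanism found here.

\begin{thebibliography}{99}
\bibitem{RPK} M. G. Rosenblum, A. S. Pikovsky, and J. Kurths,
Phys. Rev. Lett. \textbf{76}, 1804 (1996).
\bibitem{Book} A. Pikovsky, M. Rosenblum, and J. Kurths,
\emph{Synchronization} (Cambridge University Press, 2001).
\bibitem{Kye} W.-H. Kye, D.-S. Lee, S. Rim, C.-M. Kim, and Y.-J. Park,
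arXiv:nlin/0305052 (2003).
\bibitem{Bocca} S. Boccaletti, E. Allaria, R. Meucci, and F. T. Arecchi,
Phys. Rev. Lett. \textbf{89}, 194101 (2002).
\bibitem{Kim} C.-M. Kim \emph{et al.}, arXiv:nlin/0405032 (2004).
\bibitem{Politi} A. Politi, F. Ginelli, S. Yanchuk, and Yu. Maistrenko,
Physica D \textbf{224}, 90 (2006).
\bibitem{Hramov} A. E. Hramov, A. A. Koronovskii, and M. K. Kurovskaya,
Phys. Rev. E \textbf{78}, 036212 (2008).
\bibitem{Goldobin} D. S. Goldobin, J. Teramae, H. Nakao, and G. B. Ermentrout,
Phys. Rev. Lett. \textbf{105}, 154101 (2010).
\bibitem{Schwalger} T. Schwalger, F. Droste, and B. Lindner,
J. Comput. Neurosci. \textbf{39}, 29 (2015).
\bibitem{Goldobin08} D. S. Goldobin, Phys. Rev. E \textbf{78}, 060104(R) (2008).
\bibitem{McLeish} D. L. McLeish, Ann. Probab. \textbf{3}, 829 (1975).
\bibitem{Wing} A. M. Wing and A. B. Kristofferson,
Percept. Psychophys. \textbf{14}, 5 (1973).
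\bibitem{Furst} H. Furstenberg, Math. Systems Theory \textbf{1}, 1 (1967).
\bibitem{TUR} T. R. Gingrich and J. M. Horowitz,
Phys. Rev. Lett. \textbf{119}, 170601 (2017).
\bibitem{Zheng} C. Zheng, arXiv:2412.16603 (2024).
\bibitem{Reimann} P. Reimann \emph{et al.},
Phys. Rev. Lett. \textbf{87}, 010602 (2001);
Phys. Rev. E \textbf{65}, 031104 (2002);
B. Lindner, M. Kostur, and L. Schimansky-Geier,
Fluct. Noise Lett. \textbf{1}, R25 (2001).
\bibitem{Birnbaum} Z. W. Birnbaum, Ann. Math. Statist. \textbf{19}, 76 (1948).
\bibitem{KimPollard} J. Kim and D. Pollard, Ann. Statist. \textbf{18}, 191 (1990).
\bibitem{Chernoff} H. Chernoff, Ann. Inst. Statist. Math. \textbf{16}, 31 (1964).
\bibitem{iTUR} V. T. Vo, A. Dechant, and K. Saito, arXiv:2503.14204 (2025).
\bibitem{EHL} P. Exner, E. M. Harrell, and M. Loss,
Oper. Theory Adv. Appl. \textbf{108}, 47 (1999).
\end{thebibliography}

\end{document}
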